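\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}

\title{Every graph contains an induced subgraph of superlogarithmic order with all degrees divisible by $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gallai's theorem gives every graph an induced subgraph of linear order with all degrees even. Ferber and Krivelevich obtained the same for odd degrees in graphs without isolated vertices. The corresponding problems for degrees congruent to $0$ or $1$ modulo $q\ge3$ go back to the 1990s. For general graphs on $n$ vertices, no lower bound appears to have been known beyond the order $\log n$ supplied by Ramsey's theorem. We improve this by a power of $\log n$ for every modulus. For each $q$ there is $c>0$ such that, for large $n$, every graph on $n$ vertices has an induced subgraph on at least $(\log n)^{1+c}$ vertices with all degrees divisible by $q$. If the graph has no isolated vertices, the same holds for degrees congruent to $1$ modulo $q$. If it has no clique or independent set of this size, the residue of each degree can be prescribed arbitrarily. The proof uses the polynomial Freiman--Ruzsa theorem.
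\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite simple graphs, and logarithms are natural. For a graph $G$ and integers $r$ and $q\ge2$, let $f(G,r,q)$ be the largest order of an induced subgraph of $G$ in which every degree is congruent to $r$ modulo $q$. The case $q=2$ is well understood. By a theorem of Gallai (see~\cite[Problem~5.17]{Lovasz}), every graph $G$ on $n$ vertices has $f(G,0,2)\ge n/2$. Ferber and Krivelevich~\cite{FK} showed that $f(G,1,2)=\Omega(n)$ when $G$ has no isolated vertices, and Zeng~\cite{Zeng} obtained the bound $n/5$. Recently Ai, Guo, Gutin and Zhou~\cite{AGGZ} proved that some induced subgraph with all degrees odd contains a constant proportion of the edges.

These results depend on linear algebra over the field with two elements, in which every vector is the indicator of a set. Much less is known for $q\ge3$. Caro, Krasikov and Roditty~\cite{CKR} raised the problem of extending Gallai's theorem to other moduli, and Caro~\cite{Caro} and Scott~\cite{Scott01} studied whether $f(G,1,q)$ is linear for graphs without isolated vertices. Linear bounds on $f(G,1,q)$ are known for trees~\cite{BRSWW} and for bipartite graphs~\cite{Scott01,Hunter}, and polynomial bounds for claw-free graphs~\cite{Caro,Scott01}. Ferber, Hardiman and Krivelevich~\cite{FHK} proved a linear bound for every residue in the random graph $G(n,1/2)$; see also~\cite{BPST}. For an arbitrary graph, Ramsey's theorem provides a \emph{homogeneous} set, that is, a clique or an independent set, of size $\Omega(\log n)$. This gives $f(G,0,q)=\Omega(\log n)$, and a short argument gives the same for $f(G,1,q)$ in the absence of isolated vertices. To our knowledge, this order of magnitude has not been improved for any $q\ge3$. We improve it for all $q$.

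\begin{theorem}\label{thm:zero}
For every $q\ge2$ there is $c>0$ such that, for all sufficiently large $n$, every graph $G$ on $n$ vertices satisfies
\[
f(G,0,q)\ge(\log n)^{1+c}.
\]
\end{theorem}

\begin{theorem}\label{thm:one}
For every $q\ge2$ there is $c>0$ such that, for all sufficiently large $n$, every graph $G$ on $n$ vertices without isolated vertices satisfies $f(G,1,q)\ge(\log n)^{1+c}$.
\end{theorem}

The same logarithmic barrier occurs in a well-known conjecture of Erd\H{o}s, Fajtlowicz and Staton (see~\cite{AKS}), which states that every graph on $n$ vertices has a regular induced subgraph of order $\omega(\log n)$. That conjecture implies that, for each fixed $q$, there is an induced subgraph of order $\omega(\log n)$ whose degrees are all congruent modulo $q$. An approach to it through such congruences was proposed in~\cite{RHQ}. Theorem~\ref{thm:zero} proves this consequence of the conjecture for every $q$.

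A perfect matching shows that Theorem~\ref{thm:one} does not extend to residues other than $0$ and $1$. However, large homogeneous sets are the only obstruction. Given a labelling $\phi\colon V(G)\to\Z_q$, call a set $S\subseteq V(G)$ \emph{$\phi$-admissible} if every $v\in S$ has $\phi(v)$ neighbours in $S$ modulo $q$. Both theorems above follow from the next one.

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is $c>0$ such that the following holds for all sufficiently large $n$. For every graph $G$ on $n$ vertices and every $\phi\colon V(G)\to\Z_q$, some set of at least $(\log n)^{1+c}$ vertices is homogeneous or $\phi$-admissible.
\end{theorem}

Here is an outline of the proof. In a graph without large homogeneous sets, one can choose vertices one at a time with prescribed adjacencies to the earlier ones. This stops after $O(\log n)$ steps, because a vertex carries only $O(\log n)$ bits. We instead use a tuple of about $(\log n)^{1/4}$ vertices to correct the degrees of a much larger set $P$ all at once. We reveal the vertices $u$ of $P$ in turn, and each time keep only those tuples in which $u$ has a suitable number of neighbours. The degrees of the vertices in the tuple are not controlled. They are repaired at the end by small absorbing gadgets, which are embedded in advance and have no neighbours in $P$.

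The difficulty is that $u$ may be \emph{frozen}: it may have the same number of neighbours, modulo a divisor $M$ of $q$, in almost all remaining tuples. We show that for $M\ge3$ very few vertices are frozen. The tool is an inverse theorem for the largest atom of a random walk in a group of bounded exponent, which we deduce from the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT}. It is used twice. First, if many vertices are frozen, then a large submatrix of the adjacency matrix is close to a matrix of small rank modulo $M$. Second, a matrix with entries $0$ and $1$ is biased modulo $M$, and small rank together with bias forces a large constant submatrix. This contradicts the absence of large homogeneous sets. The second step follows the approximate duality method of Ben-Sasson, Lovett and Ron-Zewi~\cite{BLR}, used for general moduli by Bhowmick, Dvir and Lovett~\cite{BDL}, but we need a power saving where their bounds save a logarithm. For $M=2$ there is no bias, and every vertex may be frozen. This remaining obstruction is removed by Gallai's theorem.

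Section~\ref{sec:prelim} collects notation and known results. The inverse theorem is proved in Section~\ref{sec:inverse} and applied to frozen vertices in Section~\ref{sec:frozen}. Theorems~\ref{thm:zero}--\ref{thm:main} are proved in Section~\ref{sec:proof}, and open problems are discussed in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

We write $\A$ for the adjacency matrix of $G$, $N(v)$ for the neighbourhood of $v$, and $d_S(v)=|N(v)\cap S|$. For non-empty, not necessarily disjoint sets $X,Y\subseteq V(G)$, let $d(X,Y)$ be the proportion of pairs in $X\times Y$ that are adjacent. For a tuple $z=(z_1,\dots,z_k)$ of vertices, let $h_z(u)$ be the number of indices $i$ such that $z_i$ is adjacent to $u$.

For a probability measure $\mu$ on a finite abelian group, $\mu^{*k}$ is the distribution of the sum of $k$ independent samples from $\mu$. We put $\|\mu\|_\infty=\max_x\mu(x)$ and $\|\mu\|_2^2=\sum_x\mu(x)^2$. Then $\|\mu\|_2^2\le\|\mu\|_\infty$, and $\|\mu*\nu\|_\infty\le\|\mu\|_\infty$ for every probability measure $\nu$. The \emph{additive energy} $E(A)$ of a subset $A$ of the group is the number of solutions of $x_1+x_2=x_3+x_4$ in $A$. For a matrix $B$ over $\Z_M$, we let $\rk(B)$ be the logarithm of the order of the group generated by its rows. If $M$ is prime, this is $\log M$ times the usual rank.

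We need three known results.

\begin{theorem}[Gallai; see~\cite{Lovasz}]\label{thm:gallai}
Every graph on $m$ vertices has a set $S$ of at least $m/2$ vertices such that $d_S(v)$ is even for all $v\in S$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szemer\'edi~\cite{ES}]\label{thm:ES}
There is an absolute constant $b>0$ such that, for $0<\varepsilon\le1/2$ and $m\ge1/\varepsilon$, every graph with $m$ vertices and at most $\varepsilon\binom m2$ edges has a homogeneous set of size at least $b\log m/(\varepsilon\log(1/\varepsilon))$.
\end{theorem}

\begin{theorem}[\cite{GGMT}]\label{thm:pfr}
For every $q\ge2$ there is a positive integer $C$ with the following property. Let $\Gamma$ be a finite abelian group with $q\Gamma=0$, let $K\ge2$, and let $A\subseteq\Gamma$ be non-empty with $E(A)\ge|A|^3/K$. Then there is a subgroup $H$ with $|H|\le|A|$ such that some coset of $H$ contains at least $K^{-C}|A|$ elements of $A$.
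\end{theorem}

Indeed, the Balog--Szemer\'edi--Gowers theorem (see~\cite[Section~2.5]{TV}) gives $A'\subseteq A$ with $|A'|\ge K^{-O(1)}|A|$ and $|A'+A'|\le K^{O(1)}|A'|$. By~\cite[Theorem~1.1]{GGMT}, the set $A'$ is covered by $K^{O(q^3)}$ cosets of a subgroup of order at most $|A'|$.

In the next two lemmas, $0<c\le1/100$ is fixed, $n$ is sufficiently large, and
\begin{equation}\label{eq:par1}
\ell=\log n,\qquad \delta=\ell^{-2c},\qquad \lambda=\ell^{1-3c}.
\end{equation}
A set $V$ of vertices of an $n$-vertex graph is \emph{rich} if $|V|\ge\sqrt n$ and $\delta\le d(X,Y)\le1-\delta$ for all $X,Y\subseteq V$ with $|X|,|Y|\ge e^{-\lambda}|V|$. Both lemmas are versions of standard arguments for Ramsey graphs; see Pr\"omel and R\"odl~\cite{PR} and Kwan and Sudakov~\cite{KS}. We include proofs because our parameters depend on $n$.

\begin{lemma}\label{lem:rich}
If a graph $G$ on $n$ vertices has no homogeneous set of size at least $\ell^{1+c}$, then it has a rich set.
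\end{lemma}

\begin{proof}
Suppose not. Let $t=\lceil1/\delta\rceil$, so that $(2e^\lambda)^{2t}\le\sqrt n$, and let $V_0=V(G)$. For $i=1,\dots,2t$, the set $V_{i-1}$ will have at least $\sqrt n$ vertices. It therefore has subsets $X_i,Y_i$ of size at least $e^{-\lambda}|V_{i-1}|$ with $d(X_i,Y_i)<\delta$ or $d(X_i,Y_i)>1-\delta$. In the first case, let $V_i$ be the set of vertices of $Y_i$ adjacent to at most $2\delta|X_i|$ vertices of $X_i$. In the second case, use non-adjacency instead. Then $|V_i|\ge|Y_i|/2$, and so all the sets $V_i$ and $X_i$ have at least $\sqrt n$ vertices.

One case occurs for $t$ indices. Suppose it is the first; otherwise argue in the complement. Choose $\lceil n^{1/5}\rceil$ independent uniform vertices from each of the corresponding $t$ sets $X_i$. Since $X_j\subseteq V_i$ for $j>i$, two vertices chosen for different indices are adjacent with probability at most $2\delta$. At most a proportion $1/t\le\delta$ of the pairs belong to the same index. Hence, with probability at least $1/2$, at most a proportion $6\delta$ of all pairs are adjacent. The chosen vertices are distinct with probability $1-o(1)$. Theorem~\ref{thm:ES} now gives a homogeneous set of size $\Omega(\ell^{1+2c}/\log\ell)$, a contradiction.
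\end{proof}

\begin{lemma}\label{lem:embed}
Let $V$ be rich, and let $Q$ be a graph with at most $\ell^{0.3}$ vertices. Then some $W\subseteq V$ induces a copy of $Q$ and has the property that, for every $I\subseteq W$,
\[
|\{v\in V\setminus W:N(v)\cap W=I\}|\ge\exp(-\ell^{1/3})|V|.
\]
\end{lemma}

\begin{proof}
Suppose that $j$ vertices of $Q$ have been embedded, and that each of the $2^j$ classes into which their neighbourhoods divide $V$ has size at least $\delta^j|V|\ge e^{-\lambda}|V|$. For each class $X$, richness implies that fewer than $2e^{-\lambda}|V|$ vertices $w\in V$ have $d(\{w\},X)\notin[\delta,1-\delta]$. Since $\delta^j|V|>2^{j+1}e^{-\lambda}|V|+j$, the class prescribed by $Q$ for the next vertex contains an unused vertex that is not exceptional for any class. Choosing it continues the induction. At the end, each class has at least $\delta^{|W|}|V|-|W|\ge\exp(-\ell^{1/3})|V|$ vertices outside $W$.
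\end{proof}

Finally, we record a simple fact about sumsets.

\begin{lemma}\label{lem:sumset}
Let $A_1,\dots,A_q$ be non-empty subsets of $\Z_q$. Suppose that no $A_j$ lies in a single residue class modulo a divisor $M\ge3$ of $q$. Then $A_1+\dots+A_q$ is invariant under adding $2$.
\end{lemma}

\begin{proof}
Let $\Sigma_0=\{0\}$ and $\Sigma_j=\Sigma_{j-1}+A_j$. The $q+1$ sizes $|\Sigma_j|$ are non-decreasing and lie between $1$ and $q$, so $|\Sigma_{j-1}|=|\Sigma_j|$ for some $j$. Then $\Sigma_j=\Sigma_{j-1}+x$ for every $x\in A_j$. Thus $\Sigma_j$ is invariant under the subgroup generated by $A_j-A_j$. This subgroup is $M\Z_q$ for a divisor $M$ of $q$, and $M\le2$ by assumption. The invariance passes from $\Sigma_j$ to $\Sigma_q$.
\end{proof}

\section{Random walks with a large atom}\label{sec:inverse}

If $\mu^{*k}$ has an atom of mass $e^{-D}$, then so does $\mu$. The following lemma finds a much larger mass on a coset of size not much more than $e^D$. Its basic step is of the same kind as the flattening argument of Bourgain and Gamburd~\cite{BG}. We obtain a power of $k$ by repeating this step in successive quotients.

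\begin{lemma}\label{lem:inverse}
For every $q\ge2$ there is $a\in(0,1)$ with the following property. Let $\mu$ be a probability measure on a finite abelian group $\Gamma$ with $q\Gamma=0$. Let $k\ge1$ and $D>0$, and suppose that $\|\mu^{*k}\|_\infty\ge e^{-D}$. Then there are a subgroup $H$ and an element $x$ of $\Gamma$ such that
\[
|H|\le e^{5D/4}\qquad\text{and}\qquad \mu(x+H)\ge\exp\bigl(-(1+Dk^{-a})/a\bigr).
\]
\end{lemma}

\begin{proof}
Let $C$ be as in Theorem~\ref{thm:pfr}, and let $s=20(4C+2)$. We first prove the following claim.

\smallskip
\emph{If $j\ge s$, $D\ge3s$ and $\|\mu^{*4^j}\|_\infty\ge e^{-D}$, then there is a subgroup $H$ with $|H|\le e^{1.1D}$ such that the image $\bar\mu$ of $\mu$ in $\Gamma/H$ satisfies $\|\bar\mu^{*4^{j-s}}\|_\infty\ge e^{-D/10}$.}
\smallskip

Put $K=e^{D/s}$, so that $K\ge8$. The numbers $\|\mu^{*4^i}\|_\infty$ for $j-s\le i\le j$ are non-increasing and lie in $[e^{-D},1]$. Hence there is $i\in\{j-s,\dots,j-1\}$ such that $p=\mu^{*4^i}$ and $\alpha=\|p\|_\infty$ satisfy $p^{*4}(y)\ge\alpha/K$ for some $y$. Let
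\[
A=\{x\in\Gamma:p(x)\ge\alpha/(8K)\},
\]
and note that $|A|\le8K/\alpha$. In the sum
\[
p^{*4}(y)=\sum_{x_1+x_2+x_3+x_4=y}p(x_1)p(x_2)p(x_3)p(x_4),
\]
the terms with $x_1\notin A$ contribute at most $\alpha/(8K)$, since $x_1$ is determined by the other three variables. The same holds for $x_2,x_3,x_4$. So the terms with all four variables in $A$ contribute at least $\alpha/(2K)$. Each is at most $\alpha^4$, and hence there are at least $1/(2K\alpha^3)$ of them. Their number is at most $|A|^3$, and by the Cauchy--Schwarz inequality it is also at most $E(A)$. Therefore
\[
|A|\ge\frac1{2K\alpha}\qquad\text{and}\qquad E(A)\ge\frac{|A|^3}{(8K)^4}.
\]
Theorem~\ref{thm:pfr} gives a subgroup $H$ with $|H|\le8K/\alpha\le K^2e^D\le e^{1.1D}$ and a coset of $H$ whose mass under $p$ is at least
\[
(8K)^{-4C}|A|\cdot\frac{\alpha}{8K}\ge(8K)^{-(4C+2)}\ge K^{-2(4C+2)}=e^{-D/10}.
\]
Thus $\|\bar\mu^{*4^i}\|_\infty\ge e^{-D/10}$, and the claim follows because $i\ge j-s$.

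Now let $j=\lfloor\log_4k\rfloor$. Apply the claim repeatedly, each time in the quotient just obtained, for as long as its numerical hypotheses hold. After $t$ applications the parameters are $j-ts$ and $D/10^t$. When the process stops, the kernel $H$ of the composite quotient map satisfies
\[
\log|H|\le1.1D(1+10^{-1}+10^{-2}+\cdots)\le5D/4.
\]
Some convolution power of the image of $\mu$ in $\Gamma/H$ has an atom of mass at least $\exp(-D/10^t)$, and hence so does the image itself. The process stops either because $D/10^t<3s$ or because $j-ts<s$. In the latter case $10^{-t}\le10\cdot4^{-j/s}\le40k^{-1/s}$. In both cases the lemma holds with $a=1/(40s)$.
\end{proof}

\section{Few vertices are frozen}\label{sec:frozen}

Fix $q\ge2$, let $a$ be given by Lemma~\ref{lem:inverse}, and let $c=a/100$. We assume that $n$ is sufficiently large in terms of $q$. In addition to \eqref{eq:par1}, put
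\[
k=\lceil\ell^{1/4}\rceil,\qquad \kappa=\ell^{1-20c},\qquad \tau=\ell^{-6}.
\]
If $D\le\ell^{1+3c}$, then $Dk^{-a}\le\ell^{1-22c}$. Hence, for this value of $k$,
\begin{equation}\label{eq:mass}
\text{the coset in Lemma~\ref{lem:inverse} has mass at least $e^{-\kappa}$ whenever $D\le\ell^{1+3c}$.}
\end{equation}
Throughout this section, $V$ is a rich set in a graph on $n$ vertices. We first show that no large submatrix of $\A$ within $V$ is close to a matrix of small rank.

\begin{lemma}\label{lem:rank}
Let $M\ge3$ divide $q$, and let $X,Y\subseteq V$ have size at least $e^{-\lambda/2}|V|$. Let $B$ be a matrix over $\Z_M$ indexed by $Y\times X$ with $\rk(B)\le\ell^{1+3c}$. Then $B$ differs from $\A$ modulo $M$ in more than a proportion $\ell^{-2}$ of its entries.
\end{lemma}

\begin{proof}
Suppose not. The \emph{error} of a rectangle inside $Y\times X$ is the proportion of its entries at which $B$ and $\A$ differ. Let $r_i=0.7^i\ell^{1+3c}$ and $\eta_i=6^i\ell^{-2}$, and let $t$ be the least integer with $r_t\le\lambda/4$. Then $t\le20c\log\ell$, and so $\eta_t\le1/\ell$. We construct nested rectangles $Y_i\times X_i$ for $0\le i\le t$, beginning with $Y\times X$. The $i$th will have error at most $\eta_i$, and the restriction $B_i$ of $B$ to it will satisfy $\rk(B_i)\le r_i$. In each step, each side will keep at least a proportion $e^{-\kappa}/2$ of its elements.

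Let $i<t$ and $r=r_i$. Delete from $Y_i\times X_i$ all rows and columns whose error in this rectangle exceeds $4\eta_i$. This leaves a rectangle $Y'\times X'$ with at least three quarters of the rows and of the columns. Every row and every column of $Y'\times X'$ has error at most $16\eta_i/3\le\eta_{i+1}$. Consequently, any further restriction of just one side has error at most $\eta_{i+1}$.

Let $\omega=e^{2\pi\mathrm i/M}$. Since $M\ge3$, every convex combination of $1$ and $\omega$ has absolute value at least $\cos(\pi/M)\ge1/2$. It follows that
\begin{equation}\label{eq:bias}
\Bigl|\frac1{|Y'||X'|}\sum_{y\in Y',\,x\in X'}\omega^{B_{yx}}\Bigr|\ge\frac12-2\eta_{i+1}\ge\frac14.
\end{equation}
Let $R\le\Z_M^{X'}$ be generated by the rows of $B$ on $Y'\times X'$, so that $|R|\le e^r$. Each $x\in X'$ defines a character $\chi_x(g)=\omega^{g_x}$ of $R$. Let $\mu$ be the distribution on $R$ of a uniform row, and let $\nu$ be the distribution on the dual group $\widehat R$ of $\chi_x$ for uniform $x\in X'$. Write $\widehat\mu(\chi)=\sum_g\mu(g)\chi(g)$ and $\widehat\nu(g)=\sum_\chi\nu(\chi)\chi(g)$. Let $\mu'$ be the distribution of the difference of two independent samples from $\mu^{*k}$, and define $\nu'$ in the same way from $\nu^{*k}$. Thus $\widehat{\mu'}=|\widehat\mu|^{2k}$ and $\widehat{\nu'}=|\widehat\nu|^{2k}$.

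By \eqref{eq:bias}, we have $|\sum_\chi\nu(\chi)\widehat\mu(\chi)|\ge1/4$. Two applications of Jensen's inequality give
\[
\sum_g\mu'(g)\widehat\nu(g)=\sum_\chi\nu(\chi)|\widehat\mu(\chi)|^{2k}\ge4^{-2k}
\qquad\text{and}\qquad
\sum_g\mu'(g)\widehat{\nu'}(g)\ge4^{-4k^2}.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the last sum is at most $|R|^{1/2}\|\mu'\|_2\|\nu'\|_2$. Since $r>\lambda/4$ and $k^2=o(\lambda)$, we obtain
\[
\|\mu^{*k}\|_\infty\|\nu^{*k}\|_\infty\ge\|\mu'\|_2^2\|\nu'\|_2^2\ge4^{-8k^2}e^{-r}\ge e^{-1.1r}.
\]
So Lemma~\ref{lem:inverse} applies with $D=0.55r$ to $\mu$ or to $\nu$. By \eqref{eq:mass}, it gives a coset of mass at least $e^{-\kappa}$. This coset generates a subgroup of order at most $Me^{0.6875r}\le e^{r_{i+1}}$.

If the coset lies in $R$, we keep the rows that belong to it. If it lies in $\widehat R$, we keep the columns $x$ for which $\chi_x$ belongs to it. In the second case the new row group is the quotient of $R$ by the common kernel of these characters, and its order equals the order of the subgroup they generate. In either case we have the required rectangle $Y_{i+1}\times X_{i+1}$.

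At least half of the rows of $Y_t\times X_t$ have error at most $2/\ell$. As $B_t$ has at most $e^{\lambda/4}$ distinct rows, these include a set $Y^*$ of at least $e^{-\lambda/4}|Y_t|/2$ rows that are identical in $B_t$. Their common row is constant on a set $X^*$ of at least $|X_t|/M$ columns. So $B$ is constant on $Y^*\times X^*$, and this rectangle has error at most $2M/\ell<\delta$. Hence $d(Y^*,X^*)\notin[\delta,1-\delta]$. But $t\kappa=o(\lambda)$, and so both sets have size at least
\[
e^{-\lambda/2}(e^{-\kappa}/2)^te^{-\lambda/4}|V|/M\ge e^{-\lambda}|V|.
\]
This contradicts the richness of $V$.
\end{proof}

Let $\cF\subseteq V^k$ be non-empty. A vertex $u\in V$ is \emph{$M$-frozen} for $\cF$ if $h_z(u)$ takes the same value modulo $M$ for at least $(1-\tau)|\cF|$ of the tuples $z\in\cF$. The important feature of the next theorem is that $\cF$ may have density much smaller than any fixed negative power of $n$.

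\begin{theorem}\label{thm:frozen}
Let $M\ge3$ divide $q$, and let $\cF\subseteq V^k$ satisfy $|\cF|\ge\exp(-\ell^{1+2c})|V|^k$. Then fewer than $e^{-\lambda/2}|V|$ vertices are $M$-frozen for $\cF$.
\end{theorem}

\begin{proof}
Let $X$ be the set of $M$-frozen vertices, and suppose that $|X|\ge e^{-\lambda/2}|V|$. For $v\in V$, let $\A_v\in\Z_M^X$ be the row of $v$ in $\A$, restricted to $X$. Put $s=\lceil3\ell^{1+2c}\rceil$ and $T=\lceil\ell^5\rceil$.

We first choose a small set of columns on which approximations can be tested. For each $R\in V^s$, $I\in X^s$ and $v\in V$, fix a linear combination $b(R,I,v)$ of the rows $\A_y$, $y\in R$, that agrees with $\A_v$ on the entries of $I$. If there is no such combination, let $b(R,I,v)=0$. Call $(R,I,v)$ \emph{bad} if $b(R,I,v)$ and $\A_v$ differ in more than $\ell^{-2}|X|$ coordinates. For a bad triple, $T$ independent uniform elements of $X$ miss all these coordinates with probability at most $e^{-\ell^3}$. There are at most $n^{2s+1}=\exp(O(\ell^{2+2c}))$ triples. So there is a non-empty set $U\subseteq X$ with $|U|\le T$ such that $b(R,I,v)$ and $\A_v$ differ on $U$ for every bad triple.

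Let $\mu$ be the distribution of $\A_v|_U\in\Z_M^U$ for uniform $v\in V$. Then $\mu^{*k}$ is the distribution of $(h_z(u))_{u\in U}$ modulo $M$ for uniform $z\in V^k$. Every vertex of $U$ is $M$-frozen and $T\tau\le1/2$, so this vector is the same for at least half of the tuples in $\cF$. Thus $\|\mu^{*k}\|_\infty\ge\exp(-1.1\ell^{1+2c})$. By Lemma~\ref{lem:inverse} and \eqref{eq:mass}, there is a set $Y\subseteq V$ with $|Y|\ge e^{-\kappa}|V|$ such that the vectors $\A_v|_U$, $v\in Y$, generate a group $H$ of order at most $M\exp(1.375\ell^{1+2c})\le2^s$.

A strictly increasing chain of subgroups of $H$ has at most $s$ steps. Hence we can choose $R\in Y^s$ such that the vectors $\A_y|_U$, $y\in R$, generate $H$. Likewise, we can choose $I\in U^s$ such that no non-zero element of $H$ vanishes on $I$. For $v\in Y$, the restriction of $b(R,I,v)-\A_v$ to $U$ belongs to $H$ and vanishes on $I$, so it is zero. Therefore $(R,I,v)$ is not bad.

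The matrix $B$ with rows $b(R,I,v)$, $v\in Y$, thus differs from $\A$ in at most a proportion $\ell^{-2}$ of its entries. Its rows are combinations of $s$ fixed vectors, so $\rk(B)\le s\log M\le\ell^{1+3c}$. Since $\kappa\le\lambda/2$, this contradicts Lemma~\ref{lem:rank}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:zero}--\ref{thm:main}}\label{sec:proof}

We keep the parameters of Section~\ref{sec:frozen}, and put $N=2qk$ and $m=\lceil2\ell^{1+c}\rceil$. The next lemma says that $N$ vertices, taken from prescribed sets, can correct the degrees of $m$ vertices in every way permitted by parity.

\begin{lemma}\label{lem:targets}
Let $q$ be even, let $V$ be rich, and let $X_0,Y_1,\dots,Y_N\subseteq V$ have size at least $\exp(-\ell^{1/3})|V|$. Then there are a set $P\subseteq X_0$ of size $m$ and $\pi\in\{0,1\}$ with the following property. For every $t\in(\pi+2\Z_q)^P$, some $z\in Y_1\times\dots\times Y_N$ satisfies $h_z(u)\equiv t_u\pmod q$ for all $u\in P$.
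\end{lemma}

\begin{proof}
For $1\le j\le2q$, let $\cF_j=Y_{(j-1)k+1}\times\dots\times Y_{jk}$. Let $\rho=(\tau/q)^m$, and note that $\log(1/\rho)=O(\ell^{1+c}\log\ell)$. A subfamily $\cG\subseteq\cF_j$ is \emph{large} if $|\cG|\ge\rho|\cF_j|$, where $\cF_j$ always denotes the current family.

We first deal with parity. Start with $X=X_0$ and all indices unmarked. Suppose that, for some unmarked $j$, there is a large $\cG\subseteq\cF_j$ for which at least $\tau|X|$ vertices of $X$ are $2$-frozen. At least half of these vertices are frozen at the same parity $\pi_j$. Replace $X$ by the set of those vertices, replace $\cF_j$ by $\cG$, and mark $j$. Repeat this as long as possible. There are at most $2q$ steps, so at the end $|X|\ge(\tau/2)^{2q}|X_0|$.

For marked $j$, we have $h_z(u)\not\equiv\pi_j\pmod2$ for at most a proportion $\tau$ of the pairs $(z,u)\in\cF_j\times X$. Delete from $\cF_j$ every $z$ for which this happens at more than $2\tau|X|$ vertices $u$. At least half of $\cF_j$ remains. From now on $X$ and the families $\cF_j$ are fixed. Every large subfamily $\cG$ of any $\cF_j$ satisfies
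\begin{equation}\label{eq:large}
|\cG|\ge\tfrac12\rho^2\exp(-k\ell^{1/3})|V|^k\ge\exp(-\ell^{1+2c})|V|^k.
\end{equation}

Call $u\in X$ \emph{good} for a large subfamily $\cG\subseteq\cF_j$ if the following conditions hold.
\begin{itemize}
\item[(i)] The vertex $u$ is not $M$-frozen for $\cG$ for any divisor $M\ge3$ of $q$.
\item[(ii)] If $j$ is unmarked, then $u$ is not $2$-frozen for $\cG$.
\item[(iii)] If $j$ is marked, then $h_z(u)\equiv\pi_j\pmod2$ for at least half of the tuples $z\in\cG$.
\end{itemize}
Fix $\cG$ and choose $u\in X$ uniformly. By \eqref{eq:large} and Theorem~\ref{thm:frozen}, condition (i) fails with probability at most $qe^{-\lambda/2}|V|/|X|\le\tau$. Condition (ii) fails with probability less than $\tau$, because the marking process has stopped. Condition (iii) fails with probability at most $4\tau$, by the deletion above and Markov's inequality. Only one of (ii) and (iii) applies, so
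\begin{equation}\label{eq:good}
\Pr(u\text{ is not good for }\cG)\le5\tau.
\end{equation}

Let $J$ be one of the sets $J_1=\{1,\dots,q\}$ and $J_2=\{q+1,\dots,2q\}$, and let $\pi_J$ be the sum modulo $2$ of $\pi_j$ over the marked $j\in J$. Suppose that $u$ is good for large subfamilies $\cG_j\subseteq\cF_j$, $j\in J$. Let $A_j$ be the set of values of $h_z(u)$ modulo $q$ that are taken by at least $(\tau/q)|\cG_j|$ tuples $z\in\cG_j$. We claim that
\begin{equation}\label{eq:cover}
\pi_J+2\Z_q\subseteq\sum_{j\in J}A_j.
\end{equation}
The values outside $A_j$ account for at most $\tau|\cG_j|$ tuples. So if $A_j$ lies in one residue class modulo a divisor $M$ of $q$, then $u$ is $M$-frozen for $\cG_j$. By (i) and Lemma~\ref{lem:sumset}, the sumset is therefore a union of parity classes. If some $j\in J$ is unmarked, then $A_j$ contains both parities by (ii). Otherwise each $A_j$ contains a value of parity $\pi_j$ by (iii). This proves \eqref{eq:cover}.

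Choose $u_1,\dots,u_m\in X$ independently and uniformly. Call $t\in(\pi_J+2\Z_q)^m$ \emph{$J$-attainable} if there are $z^j\in\cF_j$, $j\in J$, with $\sum_{j\in J}h_{z^j}(u_i)\equiv t_i\pmod q$ for all $i$. For a fixed $t$, start with $\cG_j=\cF_j$ and reveal the vertices $u_i$ in order. If $u_i$ is good for all the current families, use \eqref{eq:cover} to write $t_i=\sum_{j\in J}x_j$ with $x_j\in A_j$, according to a fixed rule. Then keep in $\cG_j$ only the tuples $z$ with $h_z(u_i)\equiv x_j\pmod q$. Each step keeps at least a proportion $\tau/q$ of each family, so the families remain large for all $m$ steps. If every step succeeds, then $t$ is $J$-attainable. The families at step $i$ depend only on $t$ and $u_1,\dots,u_{i-1}$. Hence, by \eqref{eq:good}, the probability that $t$ is not $J$-attainable is at most $5qm\tau=o(1)$.

By Markov's inequality, and since $m^2=o(|X|)$, we can fix distinct vertices $u_1,\dots,u_m$ such that, for both choices of $J$, more than half of the vectors in $(\pi_J+2\Z_q)^m$ are $J$-attainable. Let $P=\{u_1,\dots,u_m\}$ and $\pi\equiv\pi_{J_1}+\pi_{J_2}\pmod2$. For any $t\in(\pi+2\Z_q)^m$, the map $t'\mapsto t-t'$ is a bijection from $(\pi_{J_1}+2\Z_q)^m$ to $(\pi_{J_2}+2\Z_q)^m$. So some $J_1$-attainable $t'$ has $t-t'$ $J_2$-attainable. The concatenation of the corresponding $2q$ tuples is the required $z$.
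\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $q$ is even, by replacing $q$ with $2q$ and lifting the labels if necessary. Some label is used on at least $n/q$ vertices. Since we may halve $c$ at the end, it is enough to treat a constant labelling, with value $r\in\{1,\dots,q\}$. Suppose that $G$ has no homogeneous set of size at least $\ell^{1+c}$. By Lemma~\ref{lem:rich}, it has a rich set $V$.

A \emph{gadget} is a copy of $K_{r+1}$ with one edge removed. The ends of the removed edge are its first and second \emph{terminals}. The terminals have degree $r-1$ in the gadget, and all its other vertices have degree $r$. Form a graph $Q$ by taking the disjoint union of $q$ gadgets of type $i$ for each $i\in\{1,\dots,N+2\}$, and adding two vertices $v_{N+1}$ and $v_{N+2}$. For $i\in\{N+1,N+2\}$, the vertex $v_i$ is adjacent exactly to the second terminals of the gadgets of type $i$. The graph $Q$ has $O(\ell^{1/4})$ vertices. Let $W\subseteq V$ be given by Lemma~\ref{lem:embed}, and identify $Q$ with $G[W]$. We define subsets of $V\setminus W$ by their exact neighbourhoods in $W$:
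\begin{itemize}
\item for $X_0$, the neighbourhood is $\{v_{N+1}\}$;
\item for $Y_1$, it consists of all first terminals and the second terminals of type $1$;
\item for $Y_i$ with $2\le i\le N$, it consists of the second terminals of type $i$.
\end{itemize}
These sets are pairwise disjoint and large enough for Lemma~\ref{lem:targets}. Let $P$ and $\pi$ be given by that lemma.

By Theorem~\ref{thm:gallai}, there is $S_0\subseteq P$ with $|S_0|\ge m/2\ge\ell^{1+c}$ such that $d_{S_0}(u)$ is even for all $u\in S_0$. Choose $\varepsilon\in\{0,1\}$ with $r-\varepsilon\equiv\pi\pmod2$. The numbers $r-\varepsilon-d_{S_0}(u)$, $u\in S_0$, all have parity $\pi$. So Lemma~\ref{lem:targets} gives $z=(v_1,\dots,v_N)$ with $v_i\in Y_i$ such that
\[
d_{S_0}(u)+h_z(u)+\varepsilon\equiv r\pmod q\qquad\text{for every }u\in S_0.
\]
Let $S$ consist of $S_0$ and $v_1,\dots,v_N$, together with $v_{N+1}$ if $\varepsilon=1$. If $|S|$ is odd, add $v_{N+2}$ as well. Now $|S|$ is even, and $d_S(u)\equiv r\pmod q$ for every $u\in S_0$.

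It remains to correct the degrees of the vertices $v_i$. Suppose that $v_i\in S$ and that we add an unused gadget of type $i$ to $S$. Every vertex of this gadget then has degree exactly $r$. If $i\ne1$, the degrees of $v_1$ and $v_i$ increase by one, and if $i=1$, the degree of $v_1$ increases by two. No other degree changes. For each $i\ne1$ with $v_i\in S$, add between $0$ and $q-1$ gadgets of type $i$ so that $d_S(v_i)\equiv r\pmod q$.

At this point every vertex of $S$ other than $v_1$ has the required degree. A gadget has $r+1$ vertices and $r(r+1)$ is even, so $r|S|$ is still even. As $q$ is even and the degrees in $G[S]$ have an even sum,
\[
d_S(v_1)\equiv r(|S|-1)\equiv r\pmod2.
\]
Adding fewer than $q/2$ gadgets of type $1$ therefore makes $d_S(v_1)\equiv r\pmod q$. The resulting set is admissible and contains $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Apply Theorem~\ref{thm:main} with $\phi=0$. An independent set is $\phi$-admissible, and a clique becomes $\phi$-admissible after deleting fewer than $q$ vertices. The result follows with a smaller value of $c$.
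\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\Delta$ be the maximum degree of $G$, and note that $G$ has at least $n/2$ edges. In the greedy construction of an induced matching, each chosen edge excludes at most $2\Delta^2$ edges. So if $\Delta\le n^{1/3}$, there is an induced matching with at least $n^{1/3}/4$ edges, and we are done.

Otherwise, take a vertex $v$ of degree more than $n^{1/3}$ and apply Theorem~\ref{thm:main} to $G[N(v)]$ with $\phi=1$. If we obtain a clique, delete fewer than $q$ vertices to make its size congruent to $2$ modulo $q$. If we obtain an independent set, delete fewer than $q$ vertices to make its size congruent to $1$ modulo $q$, and add $v$. In all cases we get a set of size at least $(\frac13\log n)^{1+c}-q$ that induces a subgraph with all degrees congruent to $1$ modulo $q$. Again the result follows with a smaller value of $c$.
\end{proof}

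\section{Concluding remarks}\label{sec:remarks}

The restriction $M\ge3$ in Theorem~\ref{thm:frozen} is necessary. Take the graph on $\Z_2^{2d}$ in which adjacency is given by a non-degenerate alternating bilinear form. Its vertex set is rich, since the associated sign matrix is a Hadamard matrix. The $k$-tuples with sum zero have density $1/n$, and every vertex is $2$-frozen for this family. This is why our proof needs Gallai's theorem.

Our bounds are far from linear, and it remains open whether $f(G,0,q)$, and $f(G,1,q)$ for graphs without isolated vertices, are always $\Omega(n)$. The exponent $c$ that we obtain is small and depends on $q$ through Theorem~\ref{thm:pfr}. The method also has a natural limit. Lemma~\ref{lem:embed} cannot hold for graphs $Q$ with more than $\log_2n$ vertices, and a tuple of $O(\log n)$ vertices cannot realise all residue patterns on more than $O(\log^2n)$ vertices. The following question therefore seems to need a further idea.

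\begin{question}
For each $q\ge3$, is there $c>0$ such that $f(G,0,q)\ge n^c$ for every graph $G$ on $n$ vertices, when $n$ is large?
\end{question}

Finally, our gadgets correct degrees only modulo $q$. The subgraphs we construct are thus not regular in general, and the conjecture of Erd\H{o}s, Fajtlowicz and Staton itself is not settled here.

\end{document}
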